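\documentclass[reqno]{amsart}

\usepackage{amsthm,amssymb,bm,fullpage}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Sums of powers of almost equal primes with fewer summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k \ge 3$ and $21/40 < \theta < 1$. We prove that every large integer $n$ satisfying the usual congruence condition is a sum $p_1^k + \dots + p_s^k$ with primes $|p_j - (n/s)^{1/k}| \le n^{\theta/k}$, as soon as $s \ge k^2 - (4\theta - 1)k + O(k^{2/3})$. The theorems of Kumchev and Liu, Salmensuu, and Wang require $s \ge k^2+k+1$. We save summands for every $k \ge 3$; for instance, eleven cubes suffice when $\theta > 11/20$. Under the Generalized Riemann Hypothesis, we reach intervals of length $O(n^{1/(2k)}\log n)$, which is best possible apart from the logarithm.
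\end{abstract}

\maketitle

\section{Introduction}

The Waring--Goldbach problem concerns the solubility in primes of the equation
\begin{equation}\label{eq:main}
  n = p_1^k + \dots + p_s^k.
\end{equation}
Since the work of Hua \cite{hua}, it has been customary to impose the following local condition. When $p^\tau \,\|\, k$, put $\gamma_p = \tau + 2$ if $p = 2$ and $\tau > 0$, and $\gamma_p = \tau + 1$ otherwise. Then $n$ is taken from the set
\[
  \mathcal H_{k,s} = \{ n \in \mathbb N : n \equiv s \pmod{K(k)} \}, \qquad K(k) = \prod_{(p-1) \mid k} p^{\gamma_p}.
\]
We look for solutions of \eqref{eq:main} in which the primes are almost equal, in the sense that
\begin{equation}\label{eq:short}
  \big| p_j - (n/s)^{1/k} \big| \le H \qquad (1 \le j \le s).
\end{equation}

Write $H = n^{\theta/k}$. Following work of Wei and Wooley \cite{WW} and Huang \cite{huang}, Kumchev and Liu \cite{KL} solved this problem for all large $n \in \mathcal H_{k,s}$ when $s \ge k^2+k+1$ and $\theta > 31/40$. Later work has concentrated on $\theta$. Matom\"aki and Shao \cite{MS} reached $\theta > 2/3$. Salmensuu \cite{sal} brought in the transference method of Green \cite{green} and of Matom\"aki, Maynard and Shao \cite{MMS}, and obtained $\theta > 11/20$ for $k \ge 4$. The strongest result known to us is due to Wang \cite{wang}: if $k \ge 2$ and $s \ge k^2+k+1$, then every $\theta > 11/20$ is admissible, and so is every $\theta > 21/40$ when also $s \ge 43$. The number $21/40$ is the exponent in the theorem of Baker, Harman and Pintz \cite{BHP} on gaps between primes, and any admissible $\theta$ yields a corresponding bound for those gaps.

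None of these papers goes below $k^2+k+1$ summands. Results with fewer summands are available for the smallest $k$ in much longer intervals (see the introduction of \cite{WW}), and Salmensuu \cite[Remark 1]{sal} asked whether the bound can be lowered in general. (A preprint of Y.~Guo \cite{guo} considers $O(k)$ summands under the Generalized Riemann Hypothesis, but only for $n$ of the special form $sm^k$. We make no use of it.)

In this paper we lower the bound for every $k \ge 3$. For $1/2 \le \theta < 1$, define
\begin{gather}
  \Delta(k,\theta) = \max\bigg\{ 4\theta k - 120k^{2/3}, \ \max_{0 \le m \le k-2} \frac{\theta m(2k+1-m)}{m+\theta} \bigg\}, \label{eq:Delta}\\
  s_0(k,\theta) = k^2+k+1 - 2\lfloor \Delta(k,\theta)/2 \rfloor. \notag
\end{gather}

\begin{theorem}\label{thm:main}
Let $k \ge 3$, $21/40 < \theta < 1$ and $s \ge s_0(k,\theta)$. If $\theta \le 11/20$, suppose also that $s \ge 43$. Then \eqref{eq:main} has a solution in primes satisfying \eqref{eq:short} with $H = n^{\theta/k}$ for every sufficiently large $n \in \mathcal H_{k,s}$.
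\end{theorem}

We have $s_0(k,\theta) \le k^2+k-1$ for all $k \ge 3$, and
\[
  s_0(k,\theta) = k^2 - (4\theta-1)k + O(k^{2/3}).
\]
Thus $k^2 - 1.1k + O(k^{2/3})$ summands suffice for every $\theta > 21/40$, and $k^2 - 2.1k + O(k^{2/3})$ suffice in the range of Kumchev and Liu. For small $k$, the theorem gives the following values.
\[
\begin{array}{c|cccc|cccc}
 & \multicolumn{4}{c|}{\theta > 11/20} & \multicolumn{4}{c}{\theta > 21/40} \\
k & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 10 \\ \hline
k^2+k+1 & 13 & 21 & 31 & 43 & 57 & 73 & 91 & 111 \\
\text{Theorem \ref{thm:main}} & 11 & 19 & 29 & 39 & 53 & 67 & 85 & 103
\end{array}
\]

An argument of Wright (see \cite[Remark 1]{sal}) shows that one cannot take $H = o(n^{1/(2k)})$. Under the Generalized Riemann Hypothesis for Dirichlet $L$-functions (GRH), Wang's theorem allows any fixed $\theta > 1/2$. We come within a logarithm of Wright's limit.

\begin{theorem}\label{thm:GRH}
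Assume GRH. Let $k \ge 2$ and $s \ge \max\{ s_0(k,1/2), 6k+1 \}$. There is a constant $C = C(k,s)$ such that \eqref{eq:main} has a solution in primes satisfying \eqref{eq:short} with $H = Cn^{1/(2k)}\log n$ for every sufficiently large $n \in \mathcal H_{k,s}$.
\end{theorem}

One expects $O(k)$ summands to suffice for every $\theta > 1/2$. Our theorems fall well short of this, since they leave the leading term $k^2$ unchanged. They rest on the following mean value estimate, which is sharp apart from the factor $x^\epsilon$.

\begin{theorem}\label{thm:mean}
Let $k \ge 2$, $1/2 \le \theta < 1$ and $2t = s_0(k,\theta) - 1$. If $x, y$ are positive integers with $\max(x^\theta, x^{1/2}\log x) \le y \le x/2$, then
\[
  \int_0^1 \Big| \sum_{x < u \le x+y} e(\alpha u^k) \Big|^{2t} d\alpha \ll y^{2t-1}x^{1-k+\epsilon}.
\]
\end{theorem}

The earlier papers use this bound with $2t = k^2+k$, where it follows from work of Daemen \cite{daemen} and of Bourgain, Demeter and Guth \cite{BDG}. The second term in \eqref{eq:Delta}, which is $2\theta k + O(k^{1/2})$, comes from adapting two devices to short intervals: Wooley's averaging over translations \cite{wooley} and Bourgain's use of decoupling in lower degree \cite{bourgain}. The first term doubles this saving. To obtain it, we average over very short arithmetic progressions, in the spirit of the methods of Vinogradov and Burgess. The main work is to show that different frequencies and different progressions almost never produce the same polynomial phase.

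\medskip
{\bf Notation.}
The letter $p$ is reserved for primes. A statement involving $\epsilon$ is asserted for every $\epsilon > 0$. Implied constants may depend on $k, s, \theta, \epsilon$, and further dependence is shown by subscripts. We write $e(z) = e^{2\pi i z}$, and $\|z\|$ is the distance from $z$ to the nearest integer. The symbols $\mu$, $\phi$, $\tau_3$ denote the M\"obius, Euler and ternary divisor functions. We put $[N] = \{1, \dots, N\}$ and $\widehat a(\alpha) = \sum_m a(m)e(\alpha m)$. A set is $\eta$-spaced if $\|\alpha - \alpha'\| \ge \eta$ for any two distinct elements $\alpha, \alpha'$.

\section{Outline of the proof}
\label{sec:outline}

We prove Theorems \ref{thm:main} and \ref{thm:GRH} together. Let $2t = s_0(k,\theta)-1$. We first record that
\begin{equation}\label{eq:tlower}
  2t \ge (2k^2+2k+6)/3 \ge \max(3k, 2k+4) \qquad (k \ge 3).
\end{equation}
Indeed, the second term in \eqref{eq:Delta} is less than $3$, $14/3$, $6$ for $k = 3, 4, 5$, respectively, and less than $2k$ in general. The first term is less than $4k$, and it is positive only when $k > 30^3$.

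Put $x = (n/s)^{1/k}$. For Theorem \ref{thm:main}, let $y = x^\theta$. For Theorem \ref{thm:GRH}, let $\theta = 1/2$ and $y = Cx^{1/2}\log x$ with $C \ge 1$. The only information that we need on primes is the following.
\begin{itemize}
\item[(A0)] Fix $\eta > 0$ and coprime integers $b, q$. If $x$ is large, every interval $\mathcal J \subseteq [x-y,x+y]$ of length $|\mathcal J| \ge \eta y/2$ contains at least $\kappa|\mathcal J|/(\phi(q)\log x)$ primes $p \equiv b \pmod q$.
\end{itemize}
By \cite[Theorems 10.3 and 10.8]{harman}, this holds with $\kappa = 0.99$ when $\theta > 11/20$ and with $\kappa = 0.09$ when $\theta > 21/40$ (see also \cite[\S 1]{sal}). In the setting of Theorem \ref{thm:GRH}, it holds with $\kappa = 0.9$ if $C$ is large in terms of $q$ and $\eta$. To see this, rescale to $\mathcal J$ a fixed smooth function $0 \le \Phi \le \mathbf 1_{[0,1]}$ of integral $0.95$, and apply the explicit formula with this weight. On GRH, the zeros $\varpi$ of each $L$-function modulo $q$ contribute
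\[
  \ll |\mathcal J|x^{-1/2} \sum_{\varpi} \big( 1 + |\varpi||\mathcal J|/x \big)^{-2} \ll_q x^{1/2}\log x.
\]
In all cases $s\kappa\theta > 2$, so we can fix $\delta \in (0,1/4)$ with
\begin{equation}\label{eq:delta}
  \kappa\theta(1/2 - \delta) > 1/s + \delta.
\end{equation}

We use Salmensuu's transference lemma \cite[Lemma 1]{sal}.

\begin{lemma}\label{lem:transfer}
Let $s \ge 3$, $0 < \delta < 1$, $s-1 < \sigma < s$ and $B \ge 1$. There is an $\eta = \eta(s,\delta,\sigma,B) > 0$ with the following property. Suppose that $a_i, \nu_i$ $(1 \le i \le s)$ are functions on $[N]$ with $0 \le a_i \le \nu_i$, and that
\begin{itemize}
\item[(A1)] $\sum_{m \in \mathcal P} a_i(m) \ge (1/s+\delta)|\mathcal P|$ for every arithmetic progression $\mathcal P \subseteq [N]$ with $|\mathcal P| \ge \eta N$;
\item[(A2)] $|\widehat\nu_i(\alpha) - \widehat{\mathbf 1}_{[N]}(\alpha)| \le \eta N$ for all $\alpha$;
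\item[(A3)] $\int_0^1 |\widehat a_i(\alpha)|^\sigma \, d\alpha \le BN^{\sigma-1}$.
\end{itemize}
Then $a_1 * \dots * a_s(m) > 0$ for every integer $m \in [N/2,N]$.
\end{lemma}

Let $w \ge k$ be a large fixed integer, and set
\[
  W = k \cdot w!, \qquad N = \lfloor x^{k-1}y/W \rfloor, \qquad z = y^{1/2-\delta}.
\]
Since $s > 3k$ and $n \in \mathcal H_{k,s}$, the integer $n$ is a sum of $s$ $k$th powers of units modulo $kW$ (see \cite[Chapter 8]{hua} or \cite[Lemma 10]{sal}). Hence there are integers $X_1, \dots, X_s$, coprime to $W$, with
\[
  X_i = x - 3y/(4s) + O_w(1), \qquad n' := (n - X_1^k - \dots - X_s^k)/(kW) \in \mathbb Z.
\]
As $y = o(x)$, we have $n' = (3/4+o(1))N$. Define
\[
  P_i(m) = \frac{(X_i+Wm)^k - X_i^k}{kW}.
\]
This polynomial has integer coefficients. Its linear coefficient is $X_i^{k-1}$, and the others are divisible by $w!$.

Our majorant is Selberg's, written as follows. Let $\psi_p(u) = -1$ if $p \mid u$, and $\psi_p(u) = 1/(p-1)$ otherwise. For squarefree $d$, let $\psi_d = \prod_{p \mid d} \psi_p$, and put
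\[
  G = \sum_{\substack{d \le z \\ (d,W) = 1}} \frac{\mu(d)^2}{\phi(d)}, \qquad
  \varrho(u) = \frac 1G \bigg( \sum_{\substack{d \le z \\ (d,W) = 1}} \mu(d)^2\psi_d(u) \bigg)^2.
\]
For $m \ge 1$ with $P_i(m) \le N$, we set
\[
  \nu_i(P_i(m)) = x^{k-1}\varrho(X_i+Wm), \qquad
  a_i(P_i(m)) = \begin{cases} \nu_i(P_i(m)) & \text{if } X_i+Wm \text{ is prime}, \\ 0 & \text{otherwise}, \end{cases}
\]
and we let $\nu_i$ and $a_i$ vanish elsewhere. For large $n$, all these integers $X_i+Wm$ lie in $[x-y,x+y]$.

\begin{proposition}\label{prop:weights}
Let $\sigma = s-1/4$. There is a constant $B = B(k,s,\theta)$ such that, for any $\eta > 0$, the functions $a_i, \nu_i$ satisfy \emph{(A1)--(A3)}, provided that $w$, then $C$ (in the case of Theorem \ref{thm:GRH}), and then $n$ are taken sufficiently large.
\end{proposition}

We deduce this proposition from Theorem \ref{thm:mean} in \S\ref{sec:sieve}, and we prove Theorem \ref{thm:mean} in \S\S\ref{sec:large} and \ref{sec:progressions}. By Proposition \ref{prop:weights} and Lemma \ref{lem:transfer}, the equation $n' = P_1(m_1) + \dots + P_s(m_s)$ has a solution in which every $X_i+Wm_i$ is a prime in $[x-y,x+y]$. These primes satisfy \eqref{eq:main}, and Theorems \ref{thm:main} and \ref{thm:GRH} follow. \qed

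\section{The sieve weights}
\label{sec:sieve}

Here we prove Proposition \ref{prop:weights}, assuming Theorem \ref{thm:mean}. The plan follows \cite{sal, wang}, except that additional major arcs appear when $y$ is close to $x^{1/2}$. We drop the index $i$ and let $M$ be the largest integer with $P(M) \le N$. Then $M = (1+o(1))y/W$, and $P' = (1+o(1))x^{k-1}$ on $[0,M+1]$. We have $\varrho(p) = G$ for primes $p > z$. The standard properties of Selberg's weights give
\begin{equation}\label{eq:selberg}
  \frac{\phi(W)}{W}\log z \le G \ll \log x, \qquad
  \varrho(u) = G\sum_{\substack{d \mid u \\ d \le z^2}} c_d, \qquad |c_d| \le \tau_3(d).
\end{equation}

We begin with (A1). Take $w \ge 2/\eta$. The common difference $q$ of $\mathcal P$ then divides $w!$, so $P(m) \equiv X^{k-1}m \pmod q$. The condition $P(m) \in \mathcal P$ therefore says that $X+Wm$ lies in a certain reduced class modulo $qW$ and in an interval of length $(1+o(1))qW|\mathcal P|x^{1-k} \ge \eta y/2$. Since $\phi(qW) = q\phi(W)$, it follows from (A0) and \eqref{eq:selberg} that
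\[
  \sum_{m \in \mathcal P} a(m) \ge (\kappa + o(1))\frac{\log z}{\log x}|\mathcal P|.
\]
By \eqref{eq:delta}, this proves (A1).

\subsection{Two auxiliary results}

The first lemma is used throughout the paper.

\begin{lemma}\label{lem:lift}
Let $X, d$ be coprime positive integers, let $l \ge 0$ and $\xi \in \mathbb R$, and put $\eta_i = \|\xi X^{l-i}d^i\|$. If $d\eta_i + X\eta_{i+1} < 1$ for $0 \le i < l$, then $\|\xi\| = \eta_0X^{-l}$.
\end{lemma}

\begin{proof}
Let $b_i$ be an integer nearest to $\xi X^{l-i}d^i$. The hypothesis gives $|db_i - Xb_{i+1}| < 1$, so $db_i = Xb_{i+1}$. Hence $d^lb_0 = X^lb_l$, and $b_0X^{-l}$ is an integer. Its distance from $\xi$ is $\eta_0X^{-l}$.
\end{proof}

The second is the Type I estimate of Matom\"aki and Shao \cite[Proposition 2.1]{MS}.

\begin{lemma}\label{lem:typeI}
There is a constant $A = A(k)$ with the following property. Let $X \ge Y \ge 2$, $0 < \lambda < 1/2$, $1 \le D \le \lambda^AY$ and $|c_d| \le \tau_3(d)$. If
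\[
  \bigg| \sum_{D \le d < 2D} c_d \sum_{X < dl \le X+Y} e\Big( \sum_{j=1}^k \alpha_j(dl-X)^j \Big) \bigg| \ge \lambda Y(\log X)^A,
\]
then there is a positive integer $q \le \lambda^{-A}$ with $\|q\alpha_j\| \le \lambda^{-A}Y^{-j}$ for $1 \le j \le k$.
\end{lemma}

\subsection{The Fourier transform of the majorant}

In the case of Theorem \ref{thm:main}, put
\[
  \gamma = k+2, \qquad \rho = \min(\delta/10, \theta - 1/2), \qquad Z_0 = x^\rho.
\]
In the case of Theorem \ref{thm:GRH}, put
\[
  \gamma = 3k+1/4, \qquad \rho = \delta/10, \qquad Z_0 = \log x.
\]
In both cases $\gamma \ge \max(5,k+2)$ and $Z_0x/y^2 = o(1)$. Moreover $2\gamma < \sigma$, by \eqref{eq:tlower} or by the hypothesis $s \ge 6k+1$.

\begin{lemma}\label{lem:fourier}
There is a constant $c > 0$ such that, when $n$ is large in terms of $w$ and $C$,
\begin{equation}\label{eq:pseudo}
  \widehat\nu(\alpha) - \widehat{\mathbf 1}_{[N]}(\alpha) \ll w^{-1/(2\gamma)}N \qquad (\alpha \in \mathbb R),
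\end{equation}
and such that, for every $N^{-1}$-spaced set $\mathcal S$ on which $|\widehat\nu| \ge Nx^{-c}$,
\begin{equation}\label{eq:gamma}
  \sum_{\alpha \in \mathcal S} |\widehat\nu(\alpha)|^\gamma \ll N^\gamma.
\end{equation}
Neither $c$ nor the implied constants depend on $w$ or $C$.
\end{lemma}

\begin{proof}
Write $\alpha P(m) = \sum_j \alpha_jm^j$, and define
\[
  Z(\alpha) = \min_{q \ge 1} \Big( q + \sum_{j=1}^k M^j\|q\alpha_j\| \Big).
\]
Express $\widehat\nu(\alpha)$ as a sum over $u = X+Wm$, detect the congruence $u \equiv X \pmod W$ by additive characters, and insert \eqref{eq:selberg}. Since $z^2 = y^{1-2\delta}$, Lemma \ref{lem:typeI} applies to each dyadic range of $d$, with $\lambda = x^{-2c}$ and $c$ small. We may therefore fix $c \le \delta/4$ so that
\begin{equation}\label{eq:minor}
  |\widehat\nu(\alpha)| < Nx^{-c} \qquad \text{whenever } Z(\alpha) > x^\rho.
\end{equation}

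Now suppose that $\alpha P = U/q + E$, where $U$ is a polynomial with integer coefficients, and where both $q$ and the total variation of $E$ on $[0,M]$ are $O_w(x^\rho)$. Let $\mathfrak s(U/q)$ be the mean value of the periodic function $\varrho(X+Wm)e(U(m)/q)$. By \eqref{eq:selberg}, the sum of this function over $m \le v$ is $\mathfrak s(U/q)v + O(qz^2x^\epsilon)$. Partial summation gives
\begin{equation}\label{eq:approx}
  \widehat\nu(\alpha) = \mathfrak s(U/q)\,x^{k-1}\int_0^M e(E(v)) \, dv + O_w(Nx^{-\delta/2}).
\end{equation}
The function $\psi_p$ has mean $0$ and mean square $1/(p-1)$. So when we expand the square in $\varrho$, a product $\psi_d\psi_{d'}$ contributes to $\mathfrak s(U/q)$ only if $d$ and $d'$ have the same part $d_0$ coprime to $q$. That part contributes a factor $1/\phi(d_0)$, and these factors sum to at most $G$. By the Chinese remainder theorem,
\begin{equation}\label{eq:local}
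  |\mathfrak s(U/q)| \le \prod_{p^l \| q} 4\omega(p^l), \qquad
  \omega(p^l) = p^{-l}\bigg| \sum_{\substack{m \bmod p^l \\ p \mid X+Wm}} e\Big( \frac{U_p(m)}{p^l} \Big) \bigg|
  + p^{-l}\bigg| \sum_{\substack{m \bmod p^l \\ p \nmid X+Wm}} e\Big( \frac{U_p(m)}{p^l} \Big) \bigg|,
\end{equation}
where $U_p$ is $U$ multiplied by an integer coprime to $p$.

Let $q$ attain the minimum in $Z(\alpha)$, and put $q' = k!W^{k-1}q$. From the shape of the coefficients of $P$, we get
\begin{equation}\label{eq:qprime}
  \|q'\alpha X^{k-j}\| \ll_w Z(\alpha)y^{-j} \qquad (1 \le j \le k).
\end{equation}

\emph{The range $Z(\alpha) \le Z_0$.} By \eqref{eq:qprime} and Lemma \ref{lem:lift} with $d = 1$, we have $\|q'\alpha\| \ll_w Z_0/N$. Thus $\alpha = b/q_1 + \xi$, with $(b,q_1) = 1$ and $q_1 + N|\xi| \ll_w Z_0$. We apply \eqref{eq:approx} to the decomposition $\alpha P = bP/q_1 + \xi P$.

If $p \le w$, then $P$ permutes the residues modulo $p^l$ and $p \nmid X+Wm$, so $\omega(p^l) = 0$. If $p > w$, the substitution $u = X+Wm$ leads to Gauss sums of degree $k$, and the sum over $p \nmid u$ vanishes when $l \ge 2$. The classical bounds \cite[Lemma 4.3 and Theorem 4.2]{vaughan} give
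\[
  \omega(p) \ll p^{-1/2}, \qquad \omega(p^l) \ll \min(p^{-1}, p^{-l/k}) \quad (l \ge 2).
\]
Consequently,
\begin{equation}\label{eq:series}
  \sum_{q_1 > 1} \sum_{\substack{b \bmod q_1 \\ (b,q_1) = 1}} |\mathfrak s(bP/q_1)|^\gamma
  \le \prod_{p > w} \big( 1 + O(p^{1-\gamma/2} + p^{k-\gamma}) \big) - 1 \ll w^{-1/2}.
\end{equation}
When $q_1 = 1$, we have $\mathfrak s(bP/q_1) = 1$. Furthermore, the quantity $x^{k-1}\int_0^M e(\xi P(v)) \, dv$ is $O(N/(1+N|\xi|))$ by the first derivative test, and it equals $\widehat{\mathbf 1}_{[N]}(\xi) + o(N)$ by a change of variable. Since $\widehat{\mathbf 1}_{[N]}(\alpha) = o(N)$ when $q_1 > 1$, these facts and \eqref{eq:series} prove \eqref{eq:pseudo} in the present range. They also show that this range contributes $O(N^\gamma)$ to \eqref{eq:gamma}.

\emph{The range $Z_0 < Z(\alpha) \le x^\rho$.} This occurs only for Theorem \ref{thm:GRH}. We apply \eqref{eq:approx} with the minimizing $q$, taking the coefficients of $U$ to be the integers nearest to $q\alpha_j$. By minimality, no prime factor $p$ of $q$ divides all of them. It follows that the coefficients of $U(m_0+pm) - U(m_0)$ are not all divisible by $p^{k+1}$. Hua's bound for complete sums \cite[Theorem 7.1]{vaughan}, applied to this polynomial and to $U$, gives $\omega(p^l) \ll p^{l(\epsilon - 1/k)}$. The integral in \eqref{eq:approx} is $O(M(Z(\alpha)/q)^{-1/k})$ by \cite[Theorem 7.3]{vaughan}. Hence
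\begin{equation}\label{eq:extra}
  \widehat\nu(\alpha) \ll_w NZ(\alpha)^{\epsilon - 1/k} + Nx^{-\delta/2}.
\end{equation}

Next we count the $\alpha \in \mathcal S$ with $Z(\alpha) \le Z$, where $Z \le x^\rho$. Fix $q \le Z$, and let $\xi$ be the difference between $q'\alpha$ and the nearest integer. Lemma \ref{lem:lift}, applied to the inequalities \eqref{eq:qprime} with $j \ge 2$, shows that $\xi X^{k-1} \ll_w Zx/y^2 \le Z$. By the inequality with $j = 1$, the number $\xi$ lies in $O_w(Z)$ intervals of length $O_w(Z/N)$. This leaves $O_w(Z^2)$ elements of $\mathcal S$ for each $q$, and $O_w(Z^3)$ in all. As $\gamma > 3k$, a dyadic summation using \eqref{eq:extra} shows that the present range contributes $o(N^\gamma)$ to \eqref{eq:gamma}.

Finally, suppose that $Z(\alpha) > Z_0$. Then $\widehat\nu(\alpha) = o(N)$ by \eqref{eq:minor} and \eqref{eq:extra}. Also $\widehat{\mathbf 1}_{[N]}(\alpha) = o(N)$, because $Z(\alpha) \ll 1 + N\|\alpha\|$. This completes the proof of \eqref{eq:pseudo}.
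\end{proof}

\subsection{Proof of Proposition \ref{prop:weights}}

Property (A2) follows from \eqref{eq:pseudo} when $w$ is large. For (A3) we use the large values argument of Bourgain \cite{bourgain89}. Let $\lambda \ge x^{-c/3}$, and let $\mathcal S$ be an $N^{-1}$-spaced set on which $|\widehat a| \ge \lambda N$. Since $0 \le a \le \nu$ and $\widehat\nu(0) \ll N$, Cauchy's inequality gives
\[
  \lambda^2N|\mathcal S|^2 \ll \sum_{\alpha, \alpha' \in \mathcal S} |\widehat\nu(\alpha - \alpha')|.
\]
The terms smaller than $Nx^{-c}$ can be absorbed into the left side. By H\"older's inequality and \eqref{eq:gamma}, the others contribute $O(N|\mathcal S|^{2-1/\gamma})$. Thus $|\mathcal S| \ll \lambda^{-2\gamma}$, and the set where $|\widehat a| \ge \lambda N$ has measure $O(\lambda^{-2\gamma}/N)$. Since $\sigma > 2\gamma$ and $\widehat a \ll N$, the integral of $|\widehat a|^\sigma$ over the set where $|\widehat a| \ge Nx^{-c/3}$ is $O(N^{\sigma-1})$, uniformly in $w$ and $C$.

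By orthogonality, $\int_0^1 |\widehat a|^{2t}$ is at most $(x^{k-1}G)^{2t}$ times the number of solutions of
\[
  u_1^k + \dots + u_t^k = v_1^k + \dots + v_t^k
\]
in integers from $[x-y,x+y]$. By Theorem \ref{thm:mean}, it is $O_w(N^{2t-1}x^\epsilon)$. As $\sigma > 2t$, the set where $|\widehat a| < Nx^{-c/3}$ contributes $o(N^{\sigma-1})$ to the integral in (A3). \qed

\section{Large values of short Weyl sums}
\label{sec:large}

From now on, $x$ and $y$ are large integers with $x^{1/2}\log x \le y \le x/2$. For $0 < \lambda \le 1$, we write
\[
  f(\alpha) = \sum_{x < u \le x+y} e(\alpha u^k), \qquad
  \mathfrak E(\lambda) = \{ \alpha \in [0,1) : |f(\alpha)| \ge \lambda y \},
\]
and we put $V = x^{k-1}y$ and $R(\lambda) = V \operatorname{meas} \mathfrak E(\lambda)$. Note that a subset of $[0,1)$ of measure $R/V$ contains a $V^{-1}$-spaced set with at least $R/2$ elements. Theorem \ref{thm:mean} follows from three bounds for $R(\lambda)$.

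\begin{proposition}\label{prop:low}
Let $2 \le j \le k$, and let $\mathcal J$ be an interval of length $x^{j-k}$. Then
\[
  \int_{\mathcal J} |f(\alpha)|^{j(j+1)} \, d\alpha \ll y^{j(j+1)}V^{-1}x^\epsilon.
\]
In particular, $R(\lambda) \ll x^{k-j+\epsilon}\lambda^{-j(j+1)}$.
\end{proposition}

\begin{proposition}\label{prop:translate}
If $k \ge 3$, then
\[
  R(\lambda) \ll x^\epsilon \big( y^{-1}\lambda^{-k(k+1)} + \lambda^{-(2k^2+2k+6)/3} \big).
\]
\end{proposition}

\begin{proposition}\label{prop:dilate}
If $k \ge 30^3$, $r = \lfloor k^{1/3} \rfloor$ and $\lambda \ge x^{-1/k}$, then
\[
  R(\lambda) \ll x^{7/r}y^{-2}\lambda^{-k(k+1)} + x^{2r+2}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
We have
\[
  \int_0^1 |f(\alpha)|^{2t} \, d\alpha = 2t\,y^{2t}V^{-1}\int_0^1 \lambda^{2t-1}R(\lambda) \, d\lambda,
\]
and we may use the bound $R(\lambda) \le V$ when $\lambda < 1/V$. So it is enough to show that
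\begin{equation}\label{eq:goal}
  R(\lambda) \ll x^\epsilon\lambda^{-2t}.
\end{equation}
Write $\Delta = \Delta(k,\theta)$, so that $2t \ge k(k+1) - \Delta$. If $k = 2$, then $\Delta = 0$ and Proposition \ref{prop:low} suffices. For $k \ge 3$, the second term in Proposition \ref{prop:translate} is acceptable by \eqref{eq:tlower}. We may thus assume that
\begin{equation}\label{eq:two}
  R(\lambda) \ll x^{\epsilon-\theta}\lambda^{-k(k+1)}, \qquad
  R(\lambda) \ll x^{m+\epsilon}\lambda^{m(2k+1-m)-k(k+1)} \quad (0 \le m \le k-2),
\end{equation}
the latter being Proposition \ref{prop:low} with $j = k-m$. The geometric mean of these bounds, with weights $m/(m+\theta)$ and $\theta/(m+\theta)$, proves \eqref{eq:goal} when $\Delta$ equals the second term in \eqref{eq:Delta}.

Suppose then that $\Delta = 4\theta k - 120k^{2/3} > 0$. In this case $k > 30^3$ and
\begin{equation}\label{eq:Dbound}
  \Delta \le (2\theta - 7/r)(2k - 4k^{1/2}).
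\end{equation}
Write $\lambda = x^{-\beta}$. If $\beta \le 1/(4k)$, then $\beta\Delta \le \theta$, and the first bound in \eqref{eq:two} gives \eqref{eq:goal}. If $1/(4k) \le \beta \le 1/(2k-4k^{1/2})$, then $\beta\Delta \le 2\theta - 7/r$ by \eqref{eq:Dbound}, and $2t\beta \ge (k-3)/4 \ge 2r+2$. Hence Proposition \ref{prop:dilate} gives \eqref{eq:goal}. For the remaining $\beta$, take $m = \lceil 2k^{1/2} \rceil$. Then
\[
  2k+1-m-\Delta/m \ge 2k - 4k^{1/2} \ge 1/\beta,
\]
and the second bound in \eqref{eq:two} gives \eqref{eq:goal}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:low}}

We use the decoupling theorem of Bourgain, Demeter and Guth \cite{BDG} for a general nondegenerate curve (see \cite[Lemma 3.6]{GLYZ}), in the following discrete form. Suppose that $\bm\Gamma \colon [0,1] \to \mathbb R^j$ has $C^{j+1}$ norm $O(1)$ and that $|\det(\bm\Gamma', \dots, \bm\Gamma^{(j)})| \gg 1$. Then, with $l = j(j+1)/2$,
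\begin{equation}\label{eq:decoupling}
  y^{-j^2}\int_{[-y^j,y^j]^j} \Big| \sum_{h=1}^y e\big( \bm\xi \cdot \bm\Gamma(h/y) \big) \Big|^{2l} d\bm\xi \ll y^{l+\epsilon}.
\end{equation}
Put $\Psi(h) = \sum_{i=j}^k \binom ki x^{j-i}h^i$. The curve $\bm\Gamma(v) = (v, \dots, v^{j-1}, y^{-j}\Psi(yv))$ satisfies the hypotheses uniformly in $x$ and $y$. Indeed, its last coordinate is a polynomial with bounded coefficients, whose $j$th derivative is at least $j!$ on $[0,1]$. By periodicity, \eqref{eq:decoupling} becomes
\begin{equation}\label{eq:perturbed}
  \int_{[0,1]^{j-1} \times [-1,1]} \Big| \sum_{h=1}^y e\big( \beta_1h + \dots + \beta_{j-1}h^{j-1} + \beta_j\Psi(h) \big) \Big|^{2l} d\bm\beta \ll y^{l+\epsilon}.
\end{equation}

On majorizing $\mathbf 1_{\mathcal J}$ by a Fej\'er kernel, we find that $\int_{\mathcal J} |f|^{2l} \ll x^{j-k}T$, where $T$ counts the $\mathbf h, \mathbf h' \in [y]^l$ with
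\[
  \Big| \sum_{i=1}^k \binom ki x^{k-i}\sigma_i \Big| \le x^{k-j}, \qquad
  \sigma_i = \sum_{m=1}^l \big( h_m^i - (h_m')^i \big).
\]
We now argue as in Daemen \cite{daemen}. If $i < j$ and $\sigma_1, \dots, \sigma_{i-1}$ are given, then $\sigma_i$ lies in an interval of length $O(y^{i+1}/x)$. Since $y^2 \ge x$, there are $O(y^{l-1}x^{1-j})$ choices for $(\sigma_1, \dots, \sigma_{j-1})$. For each choice, $\sum_m (\Psi(h_m) - \Psi(h_m'))$ lies in a given interval of length $2$. By orthogonality and another Fej\'er kernel, the number of such $\mathbf h, \mathbf h'$ is at most a constant times the integral \eqref{eq:perturbed}. Thus $T \ll y^{2l-1+\epsilon}x^{1-j}$, which proves the first assertion. The second follows on covering $[0,1)$ by $x^{k-j}$ intervals. \qed

\subsection{Counting cells}

For an integer $L \ge 2$ and $\bm\beta \in (\mathbb R/\mathbb Z)^k$, let
\[
  F_L(\bm\beta) = \max_{\mathcal J} \Big| \sum_{h \in \mathcal J} e(\beta_1h + \dots + \beta_kh^k) \Big|,
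\]
where $\mathcal J$ runs over the subintervals of $[1,L]$. We divide $(\mathbb R/\mathbb Z)^k$ into \emph{cells}
\[
  \prod_{i=1}^k \big[ b_iL^{-i}, (b_i+1)L^{-i} \big), \qquad b_i \in \mathbb Z, \quad 0 \le b_i < L^i.
\]
A cell is \emph{$\lambda$-large} if $F_L \ge \lambda L$ at some point of it.

\begin{lemma}\label{lem:cells}
Let $1 \le r \le k$. For any given $b_{r+1}, \dots, b_k$, the number of $\lambda$-large cells is $O(L^\epsilon\lambda^{-r(r+1)})$.
\end{lemma}

\begin{proof}
Put $l = r(r+1)/2$, and fix $\beta_i = b_iL^{-i}$ for $i > r$. Completing the sum, we have
\[
  F_L(\bm\beta) \le \int_0^1 \Big| \sum_{h=1}^L e(\xi h + \beta_1h + \dots + \beta_kh^k) \Big| \min(L, \|\xi\|^{-1}) \, d\xi.
\]
By H\"older's inequality and orthogonality, the integral of $F_L^{2l}$ over $\beta_1, \dots, \beta_r$ is $O((\log L)^{2l}J)$, where $J$ counts the solutions in $[L]$ of Vinogradov's system of degree $r$ in $2l$ variables. By \cite[Theorem 1.1]{BDG}, we have $J \ll L^{l+\epsilon}$. On the other hand, partial summation shows that $F_L \gg \lambda L$ throughout a $\lambda$-large cell. Each such cell therefore contributes $\gg \lambda^{2l}L^l$ to the integral.
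\end{proof}

On the progression $u = X+dh$, the nonconstant coefficients of the phase $\alpha u^k$ form the vector
\[
  \bm\beta(\alpha,X,d) = \Big( \binom ki \alpha X^{k-i}d^i \Big)_{1 \le i \le k}.
\]
Suppose that $\bm\beta(\alpha,X,d)$ and $\bm\beta(\alpha',X',d')$ lie in the same cell. Then the numbers
\begin{equation}\label{eq:samecell}
  \varepsilon_i = k!\big( \alpha X^{k-i}d^i - \alpha'(X')^{k-i}(d')^i \big) \quad \text{satisfy} \quad \|\varepsilon_i\| \le k!L^{-i}.
\end{equation}
We can eliminate $\alpha'$ from these inequalities by means of the identity
\begin{equation}\label{eq:eliminate}
  d'\varepsilon_{i-1} - X'\varepsilon_i = k!\alpha(Xd' - X'd)X^{k-i}d^{i-1} \qquad (2 \le i \le k).
\end{equation}

\subsection{Proof of Proposition \ref{prop:translate}}

Let $1 \le Q \le y$, and let $\mathfrak M$ be the set of $\alpha \in [0,1)$ with $\|q\alpha\| \le Qx^{2-k}$ for some positive integer $q \le Q$. This set is covered by $O(Q^2)$ intervals of length $x^{2-k}$. By Proposition \ref{prop:low} with $j = 2$,
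\begin{equation}\label{eq:major}
  V \operatorname{meas}(\mathfrak E(\lambda) \cap \mathfrak M) \ll x^\epsilon Q^2\lambda^{-6}.
\end{equation}

Let $\mathcal S$ be a $V^{-1}$-spaced subset of $\mathfrak E(\lambda) \setminus \mathfrak M$, and take $L = 2y$. For $\alpha \in \mathcal S$ and any integer $X \in [x-y,x]$, the point $\bm\beta(\alpha,X,1)$ lies in a $(\lambda/2)$-large cell. We claim that each cell arises from $O(y/Q)$ pairs $(\alpha,X)$.

First suppose that $(\alpha,X)$ and $(\alpha',X)$ give the same cell. Since $x/y^2 = o(1)$, Lemma \ref{lem:lift} and \eqref{eq:samecell} yield $\|k!(\alpha - \alpha')\| \ll 1/V$. Thus each $X$ occurs $O(1)$ times in a given cell.

Next fix $(\alpha,X)$, suppose that $(\alpha',X')$ gives the same cell with $X' \ne X$, and put $v = |X-X'|$. By \eqref{eq:samecell} and \eqref{eq:eliminate}, we have $\|k!\alpha vX^{k-i}\| \ll xy^{-i}$ for $3 \le i \le k$. Since $x^2/y^4 = o(1)$, Lemma \ref{lem:lift} gives
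\begin{equation}\label{eq:v}
  1 \le v \le y, \qquad \|k!\alpha v\| \le \Xi := A_0x^{4-k}y^{-3},
\end{equation}
with a constant $A_0 = A_0(k)$. For large $x$ we have $2y\Xi < 1$ and $\Xi \le yx^{2-k}$.

If $v, v'$ satisfy \eqref{eq:v}, and $b, b'$ are the integers nearest to $k!\alpha v$ and $k!\alpha v'$, then $|bv' - b'v| \le 2y\Xi < 1$. So all the fractions $b/v$ coincide. Let $q$ be their reduced denominator. Every solution of \eqref{eq:v} has the form $v = mq$, with $\|k!\alpha q\| \le \Xi/m$. A solution with $m \ge k!y/Q$ would give $k!q \le Q$ and $\|k!q\alpha\| \le Qx^{2-k}$, contrary to $\alpha \notin \mathfrak M$. Hence there are $O(y/Q)$ values of $v$, and the claim follows.

Lemma \ref{lem:cells} with $r = k$ now gives $y|\mathcal S| \ll (y/Q)x^\epsilon\lambda^{-k(k+1)}$. Together with \eqref{eq:major}, this shows that
\[
  R(\lambda) \ll x^\epsilon \big( Q^{-1}\lambda^{-k(k+1)} + Q^2\lambda^{-6} \big).
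\]
We finish by choosing $Q = \min(y, \lambda^{-(k^2+k-6)/3})$. \qed

\section{Short arithmetic progressions}
\label{sec:progressions}

It remains to prove Proposition \ref{prop:dilate}. We assume its hypotheses, so that $r \ge 30$, and we put
\[
  L = \lceil x^{3/r} \rceil, \qquad \mathcal X = (x-y,x+y] \cap \mathbb Z.
\]
Throughout this section, $d$ and $d'$ are primes in $(y/(2L), y/L]$. Thus
\[
  L^r \ge x^3, \qquad L \ll x^{1/10}, \qquad d \gg x^{2/5}.
\]
If $d \nmid b$, $2 \le l \le k$, $\xi \in \mathbb R$, and $\mathcal J$ is an interval of length at most $2y$, then Weil's bound and completion on blocks of length $d$ give
\begin{equation}\label{eq:weil}
  \sum_{u \in \mathcal J} e(bu^l/d + \xi u) \ll yd^{-1/2}\log x \ll yx^{-1/6}.
\end{equation}

Let $\mathfrak N$ be the set of $\alpha \in [0,1)$ with $\|q\alpha\| \le x^{r-k}$ for some positive integer $q \le x^{r+2}$. Then
\begin{equation}\label{eq:N}
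  V \operatorname{meas} \mathfrak N \ll x^{2r+2}.
\end{equation}
Fix a $V^{-1}$-spaced set $\mathcal S \subseteq \mathfrak E(\lambda) \setminus \mathfrak N$. We call a triple $(\alpha,X,d)$ \emph{good} if
\[
  \alpha \in \mathcal S, \qquad X \in \mathcal X, \qquad d \nmid X, \qquad F_L(\bm\beta(\alpha,X,d)) \ge \lambda L/4.
\]
Since $dL \le y$, we have
\[
  L|f(\alpha)| = \bigg| \sum_{X \in \mathcal X} \sum_{\substack{1 \le h \le L \\ x < X+dh \le x+y}} e\big( \alpha(X+dh)^k \big) \bigg|
  \le \sum_{X \in \mathcal X} F_L(\bm\beta(\alpha,X,d)).
\]
The terms smaller than $\lambda L/4$ contribute at most $\lambda yL/2$, and $\mathcal X$ contains only $O(L)$ multiples of $d$. Therefore, for each $\alpha \in \mathcal S$ and each $d$,
\begin{equation}\label{eq:good}
  \#\{ X : (\alpha,X,d) \text{ is good} \} \gg \lambda y.
\end{equation}
We shall show that only $O(L)$ good triples can give the same cell.

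\subsection{Some spacing estimates}

We first separate different progressions.

\begin{lemma}\label{lem:distinct}
If two good triples $(\alpha,X,d)$ and $(\alpha',X',d')$ give the same cell, then $X = X'$ and $d = d'$.
\end{lemma}

\begin{proof}
Otherwise $v = |Xd' - X'd|$ is nonzero, since $X/d$ and $X'/d'$ are reduced fractions. By \eqref{eq:samecell} and \eqref{eq:eliminate},
\[
  \|k!\alpha vX^{k-i}d^{i-1}\| \ll xL^{1-i} \ll x^{-2} \qquad (r+1 \le i \le k).
\]
Put $q = k!vd^r$, so that $q \le x^{r+2}$. Lemma \ref{lem:lift}, with $\xi = q\alpha$ and $l = k-r-1$, gives $\|q\alpha\| \ll x^{r-k-1}$. Hence $\alpha \in \mathfrak N$, a contradiction.
\end{proof}

A single progression is too short to determine the frequency. The next lemma shows, however, that two frequencies which agree on one progression usually disagree on most other progressions with the same difference. For $\zeta \in \mathbb R$, let
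\[
  \mathcal Y_d(\zeta) = \big\{ X \in \mathcal X : d \nmid X, \ \|\zeta X^{k-i}d^i\| \le k!L^{-i} \text{ for } 1 \le i \le k \big\}.
\]

\begin{lemma}\label{lem:collision}
Suppose that $\mathcal Y_d(\zeta)$ is nonempty. Then
\begin{equation}\label{eq:top}
  \|\zeta X^{k-i}d^i\| \ll L^{-i} \qquad (X \in \mathcal X, \ r \le i \le k).
\end{equation}
Moreover, there is a constant $A_1 = A_1(k)$ such that $|\mathcal Y_d(\zeta)| \ll y/L$ unless
\begin{equation}\label{eq:exceptional}
  \|d\zeta\| \le A_1dx^{2-k}y^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $X_0 \in \mathcal Y_d(\zeta)$. Lemma \ref{lem:lift}, with $\xi = \zeta d^r$ and $l = k-r$, gives $\|\zeta d^r\| \le k!L^{-r}X_0^{r-k}$. We can therefore write
\[
  \zeta = b/d^m + \beta, \qquad 0 \le m \le r, \qquad |\beta|X_0^{k-r}d^r \le k!L^{-r},
\]
where $b$ is an integer with $(b,d^m) = 1$. Put $g_i(X) = \beta X^{k-i}d^i$. On the interval $[x-y,x+y]$ we have $|g_i(X)| \asymp |g_i(X_0)|$ and
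\begin{equation}\label{eq:g}
  g_{i+1} \ll |g_i|/L, \qquad g_i' = (k-i)g_{i+1}/d.
\end{equation}
Let $j \ge 1$ be the least integer with $|g_j(X_0)| \le k!L^{-j}$. Then $j \le r$, and
\begin{equation}\label{eq:gsmall}
  g_i(X) \ll L^{-i} \qquad (j \le i \le k, \ |X-x| \le y).
\end{equation}
Since $\zeta X^{k-i}d^i \equiv g_i(X) \pmod 1$ for integers $X$ and $i \ge m$, this proves \eqref{eq:top}. For the second assertion we distinguish three cases, recalling that $y/d \asymp L$.

\emph{Case 1: $m \ge 2$ and $j \le m+1$.} By \eqref{eq:g} and \eqref{eq:gsmall}, we have $y^2g_{m-1}'' \ll L^{1-m} \le 1/L$. So $g_{m-1}(X) = \xi X + \xi' + O(1/L)$ on $\mathcal X$, for some real $\xi, \xi'$. The condition with $i = m-1$ shows that every $X \in \mathcal Y_d(\zeta)$ satisfies
\[
  \| bX^{k-m+1}/d + \xi X + \xi' \| \ll 1/L.
\]
We apply the Erd\H os--Tur\'an inequality with $L$ harmonics. Since $L < d$, the bound \eqref{eq:weil} holds for each of them, and we get $|\mathcal Y_d(\zeta)| \ll y/L + yx^{-1/6}\log x \ll y/L$.

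\emph{Case 2: $j \ge \max(m+2,3)$.} Here the conditions with $i = j-1$ and $i = j-2$ do not involve $b$. The first shows that $g_{j-1}(X_0)$ is within $k!L^{1-j}$ of an integer $v$, and $v \ne 0$ by the minimality of $j$. Also
\[
  |v|/d \ll xL^{-j}d^{-2} \ll x/y^2 = o(1),
\]
so $d$ does not divide $v' = (k-j+2)v$. By \eqref{eq:g} and \eqref{eq:gsmall}, we have $g_{j-1} = v + O(L^{1-j})$ throughout $[x-y,x+y]$. Integrating, we find that
\[
  g_{j-2}(X) = v'X/d + \xi' + O(L^{2-j})
\]
for some real $\xi'$. Thus every $X \in \mathcal Y_d(\zeta)$ satisfies $\|v'X/d + \xi'\| \ll 1/L$. This confines $X$ to $O(d/L)$ classes modulo $d$, and again $|\mathcal Y_d(\zeta)| \ll y/L$.

\emph{Case 3: $m \le 1$ and $j \le 2$.} By \eqref{eq:gsmall} with $i = 2$, we have $\beta \ll x^{2-k}y^{-2}$. Hence \eqref{eq:exceptional} holds.
\end{proof}

The exceptional differences \eqref{eq:exceptional} are controlled by near-orthogonality.

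\begin{lemma}\label{lem:exceptional}
Given $d$ and $\alpha_0$, there are $O(\lambda^{-2}\log x)$ points $\alpha \in \mathcal S$ such that $\zeta = k!(\alpha - \alpha_0)$ satisfies \eqref{eq:exceptional}.
\end{lemma}

\begin{proof}
Such points have the form $\alpha = \alpha_0 + b/(k!d) + O(x^{2-k}y^{-2})$ with $b \in \mathbb Z$. It suffices to bound the set $\mathcal U$ of those for which $b$ lies in a given class modulo $k!$. For $\alpha, \alpha' \in \mathcal U$, we have
\[
  \alpha - \alpha' = b'/d + \beta, \qquad b' \in \mathbb Z, \quad \beta \ll x^{2-k}y^{-2}.
\]
On $(x,x+y]$, the function $\beta u^k$ differs from a linear function by a function of total variation $O(1)$. If $d \nmid b'$, then \eqref{eq:weil} and partial summation give $f(\alpha - \alpha') \ll yx^{-1/6}$. If $d \mid b'$, we note that $\beta x^{k-1} = o(1)$, and the Kusmin--Landau inequality gives $f(\alpha - \alpha') \ll y/(1 + V\|\alpha - \alpha'\|)$. By Cauchy's inequality and the spacing of $\mathcal S$,
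\[
  (\lambda y|\mathcal U|)^2 \le y\sum_{\alpha,\alpha' \in \mathcal U} |f(\alpha - \alpha')|
  \ll y^2 \big( |\mathcal U|\log x + |\mathcal U|^2x^{-1/6} \big).
\]
Since $\lambda^2 \ge x^{-2/k}$, the last term can be absorbed into the left side.
\end{proof}

We now combine these two lemmas with Vinogradov's mean value theorem in the much lower degree $r$.

\begin{lemma}\label{lem:fibre}
Let $X_0 \in \mathcal X$ with $d \nmid X_0$, and let $\mathcal T$ be the set of $\alpha \in \mathcal S$ for which $\bm\beta(\alpha,X_0,d)$ lies in a given cell. Then $|\mathcal T| \ll L$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:exceptional}, a greedy selection gives a subset $\mathcal T_1 \subseteq \mathcal T$, with $|\mathcal T_1| \gg \lambda^2|\mathcal T|/\log x$, such that \eqref{eq:exceptional} fails for $\zeta = k!(\alpha - \alpha')$ whenever $\alpha, \alpha' \in \mathcal T_1$ are distinct. Choose $\mathcal T_2 \subseteq \mathcal T_1$ with exactly $T = \min(|\mathcal T_1|, L)$ elements.

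By \eqref{eq:good}, there are $\gg T\lambda y$ good triples $(\alpha,X,d)$ with $\alpha \in \mathcal T_2$. We sort them into classes according to the value of $X$ and the cell of $\bm\beta(\alpha,X,d)$.

We first count the classes. For $\alpha, \alpha' \in \mathcal T$, the set $\mathcal Y_d(k!(\alpha - \alpha'))$ contains $X_0$. Let $X \in \mathcal X$ and $i > r$. By \eqref{eq:top}, the $i$th coordinates of $\bm\beta(\alpha,X,d)$ and $\bm\beta(\alpha',X,d)$ differ by a multiple of $1/k!$, up to an error $O(L^{-i})$. For each $X$, the indices $b_{r+1}, \dots, b_k$ of the cell therefore take only $O(1)$ values. By Lemma \ref{lem:cells}, there are $O(yx^\epsilon\lambda^{-r(r+1)})$ classes.

Next we count the ordered pairs of triples in the same class. The diagonal pairs number $O(Ty)$. If $\alpha \ne \alpha'$ occur in the same class, then $X \in \mathcal Y_d(k!(\alpha - \alpha'))$, and Lemma \ref{lem:collision} leaves $O(y/L)$ values of $X$. The total number of pairs is thus $O(Ty + T^2y/L) = O(Ty)$.

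Cauchy's inequality now gives $(T\lambda y)^2 \ll yx^\epsilon\lambda^{-r(r+1)} \cdot Ty$, whence
\[
  T \ll x^\epsilon\lambda^{-r(r+1)-2}.
\]
Since $\lambda \ge x^{-1/k}$ and $r^3 \le k$, we have $\lambda^{-r(r+1)-4} \le x^{2/r}$. As $L \ge x^{3/r}$, it follows that $T < L$ for large $x$. Hence $T = |\mathcal T_1|$, and
\[
  |\mathcal T| \ll x^\epsilon\lambda^{-r(r+1)-4} \ll L. \qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:dilate}}

There are $\gg y/(L\log x)$ choices for the prime $d$. By \eqref{eq:good}, the number of good triples is therefore $\gg |\mathcal S|\lambda y^2/(L\log x)$. Each of them gives a $(\lambda/4)$-large cell. By Lemmas \ref{lem:distinct} and \ref{lem:fibre}, each cell arises from $O(L)$ good triples. Lemma \ref{lem:cells}, applied in degree $k$, then yields
\[
  |\mathcal S| \ll x^\epsilon L^2y^{-2}\lambda^{-k(k+1)-1} \ll x^{7/r}y^{-2}\lambda^{-k(k+1)},
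\]
because $L^2 \ll x^{6/r}$ and $\lambda^{-1} \le x^{1/k}$. This holds for every $V^{-1}$-spaced subset $\mathcal S$ of $\mathfrak E(\lambda) \setminus \mathfrak N$, so the proposition follows from \eqref{eq:N}. \qed

\end{document}
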